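# A short proof of the formula lower bound for small-distance connectivity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rossman proved that formulas of depth $\log n/(\log\log n)^{O(1)}$ for distance-$k$ connectivity have size $n^{\Omega(\log k)}$ when $k\le\log\log n$. We give a short proof whose only outside ingredient is Håstad's switching lemma. It replaces pathset complexity by a single induction on a weighted count of monomials. The same proof extends the lower bound to polylogarithmic $k$ at depth $(\log n)^{1-\varepsilon}$. Consequently, polynomial-size circuits for the problem need depth $\Omega(\log k)$ throughout that range.

## 1. Introduction

The problem $\mathrm{STCONN}(k)$ asks whether a directed graph on $n$ vertices has a path of at most $k$ edges from a fixed vertex $s$ to a fixed vertex $t$. Formulas have AND and OR gates of unbounded fan-in, with literals or constants at the leaves. The *size* of a formula is its number of leaves. Logarithms are to base 2 unless indicated, and $n$ is sufficiently large.

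### Previous results

Recursive doubling gives polynomial-size circuits of depth $O(\log k)$, and hence formulas of size $n^{O(\log k)}$. Rossman [R13] proved a matching lower bound for $k\le\log\log n$. In explicit form, formulas of depth $\log n/(k^3\log\log n)$ need size $n^{\frac16\log k-O(1)}$. He notes that the proof extends to depth
$$O\big(\log n/\max\{k^3\log^2k,\ k\log k\log\log n\}\big)$$
and to the average case. The journal version improves the constant $1/6$ to $0.22$. For fixed $k$, Kush and Rossman [KR23] improve it to $0.35$. Rossman [R24] gives size–depth tradeoffs below depth $\log k$.

For polynomial-size circuits, [R13] implies the optimal depth bound $\Omega(\log k)$ for $k\le\log\log n$, improving the $\Omega(\log\log k)$ bound of Beame, Impagliazzo and Pitassi [BIP98]. Chen, Oliveira, Servedio and Tan [COST16] prove $\Omega(\log k/\log\log k)$ for all $k\le n$.

To my knowledge, all previous proofs of the formula bound use Rossman's pathset framework. In [R13], the switching lemma and Janson's inequality show that certain relations are "small". Two complexity measures on relations are then defined and compared by enumerating join trees. The second measure is bounded below by a recursively defined potential, which is in turn bounded by a case analysis.

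### What is new

The main contribution is a proof that needs none of this apparatus except the switching lemma. It gives the following statement.

**Theorem 1.** There is an absolute constant $C$ such that, for $2\le k\le\log n$ and $d\ge1$, every depth-$d$ formula for $\mathrm{STCONN}(k)$ has size at least
$$n^{\frac12\log_6k-\frac32}\,(\log n)^{-Cdk}.$$

**Corollary 2.**

1. For $2\le k\le\log n$, formulas of depth $O(\log n/(k\log\log n))$ for $\mathrm{STCONN}(k)$ have size at least $n^{\frac12\log_6k-O(1)}$, and at least $n^{\Omega(\log k)}$.
2. For fixed $\varepsilon>0$ and $2\le k\le(\log n)^{O(1)}$, formulas of depth $(\log n)^{1-\varepsilon}$ for $\mathrm{STCONN}(k)$ have size $n^{\Omega(\log k)}$.
3. For $2\le k\le(\log n)^{O(1)}$, polynomial-size circuits for $\mathrm{STCONN}(k)$ have depth $\Omega(\log k)$.

Since $\frac12\log_6k>0.19\log k$, part 1 contains the main theorem of [R13], including its explicit exponent and its largest depth range. It does not match the later constants $0.22$ and $0.35$. Parts 2 and 3 appear to be new; an extension to $k\le\log^{1/3}n$ was suggested but left open in [R13]. Section 6, which is not needed for these results, recovers the average-case statement.

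### The idea, and credit

Fix the edges of a sparse random graph to 1, and write each gate as a multilinear polynomial. Give a monomial with $j$ edges weight about $n^{-j}$. By the switching lemma, completing any edge set to a monomial of a given gate increases total weight by only a small factor. In contrast, adding a path between two known vertices *decreases* total weight by a factor of about $n$.

Inside a monomial that contains a long path, we find pieces supplied by subformulas, with a gap between them. Filling the gap saves a factor $n$, shared between at most two pieces. This gains $\sqrt n$ each time the path length drops by a factor of 6.

Several ideas come from [R13]: the random background graph, the conversion to fan-in two, the use of the switching lemma to limit what a gate can detect, the descent towards the two ends of a path, and the use of a geometric mean. Tracing monomials through gates appears in Chukhin's recent circuit lower bounds for cliques [C26]. Bounding a polynomial expansion by restricting to decision trees goes back to [LMN93].

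## 2. Setup

Throughout, $2\le k\le\log n$. The variables $x_e$ are indexed by the $n(n-1)$ possible edges, and an input is identified with its set of edges. Paths are simple and are also identified with their edge sets. There are at most $n^{2k}$ sets of at most $k$ edges.

Let $F$ be a formula of depth at most $d$ and size $L\le n^k$, with no gates of fan-in one. Put
$$r=7k\lceil\log n\rceil,\qquad D=dr,\qquad K=4^{k+1}D.$$
The number $K$ absorbs all minor losses. It is at least each of $2^{k+2}$, $4^k$, $4k^3$ and $2^{k+1}D$.

Replace every gate of $F$ by a balanced binary tree of gates of the same type. The resulting binary formula has fewer than $2n^k$ nodes, and at most $D$ nodes on each branch. Each of its nodes computes a function that has a formula of depth at most $d$ and size at most $n^k$. From now on, "node" means a node of this binary formula, and we identify a node with its function.

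Write $v\preceq g$ if $v$ lies in the subtree rooted at $g$, and write $|g|$ for the number of leaves of that subtree. Each leaf is counted at most $D$ times in the following sum, so
$$\sum_{v\preceq g}|v|\le D|g|.\tag{1}$$

**Monomials.** Every Boolean function has a unique real multilinear expansion $f=\sum_Mc_f(M)\prod_{e\in M}x_e$, with
$$c_f(M)=\sum_{S\subseteq M}(-1)^{|M\setminus S|}f(S).\tag{2}$$
Let $\mathcal M(f)$ consist of the empty set and all $M$ with $|M|\le k$ and $c_f(M)\ne0$. We call its members the *monomials* of $f$. Since $f_1\wedge f_2=f_1f_2$, $f_1\vee f_2=f_1+f_2-f_1f_2$ and $x_e^2=x_e$, we have:

> **Union property.** Every monomial of $f_1\wedge f_2$ or $f_1\vee f_2$ is the union of a monomial of $f_1$ and a monomial of $f_2$.

For an edge set $\Gamma$, let $f^\Gamma(S)=f(\Gamma\cup S)$.

**Weights.** Given $\theta>0$, an edge set $M$ has weight $w(M)=\theta^{|M|}$. The weight of a family of sets is the sum of the weights of its members. Note that
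$$w(A\cup B)=w(A)\,w(B)/w(A\cap B).\tag{3}$$

**The switching lemma.** A *$\delta$-random restriction* independently leaves each variable free with probability $\delta$, and otherwise gives it a uniformly random value. We use Håstad's lemma [H86] in the following standard form [O14, §4.4].

> Under a $\delta$-random restriction, a DNF or CNF of width at most $r$ has decision-tree depth at least $m$ with probability at most $(5\delta r)^m$.

## 3. Gates have few monomials

A *$p$-random* set contains each edge independently with probability $p$.

**Lemma 3.** Let $0<p\le1/3$ and $0<\theta\le p/(10r)^{d+1}$, and let $\Gamma$ be $p$-random. With probability at least $1-1/n$, every node $g$ and every edge set $Y$ satisfy
$$w\big(\{M\in\mathcal M(g^\Gamma):M\supseteq Y\}\big)\le K\,w(Y).\tag{S}$$

*Proof.* First fix a formula $h$ of depth at most $d$ and size at most $n^k$. Let $q=p/(10r)^d$, and let $R$ be $q$-random and independent of $\Gamma$. Call $(\Gamma,R)$ *bad* if $h^\Gamma$, restricted to subsets of $R$, has decision-tree depth greater than $r$.

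*Bad pairs are rare.* The restriction in question sets each variable to 1 with probability $p$, leaves it free with probability $q'=(1-p)q$, and otherwise sets it to 0. We can generate it by first setting each variable to 0 with probability $1-2p-q'$, and then applying $d$ successive $\delta$-random restrictions, where $\delta^d=q'/(2p+q')$. Note that $\delta\le1/(10r)$.

Consider a gate of height $j$ in $h$. If its children have decision-tree depth at most $r$ before the $j$th of these rounds, then it is a DNF or CNF of width at most $r$. It therefore has decision-tree depth at most $r$ after that round, except with probability $2^{-r}$. A union bound over the gates gives
$$\Pr[\text{bad}]\le n^k2^{-r}\le n^{-6k}.$$

*Shallow decision trees have few monomials.* Let $z=1/(2r)$. If $u$ has a decision tree of depth $m$, then
$$\sum_{M\in\mathcal M(u)}z^{|M|}\le(1+2z)^m.$$
This follows by induction from $u=u_0+x_e(u_1-u_0)$, where $x_e$ is the first query. For $m\le r$, the right side is less than 3.

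By (2), the monomials of $h^\Gamma$ contained in $R$ are exactly the monomials of its restriction to subsets of $R$. Since $\theta\le qz$, every fixed $\Gamma$ satisfies
$$w(\mathcal M(h^\Gamma))\le\mathbb E_R\sum_{M\in\mathcal M(h^\Gamma),\ M\subseteq R}z^{|M|}\le3+n^{2k}\Pr_R[\text{bad}].$$
By Markov's inequality, $w(\mathcal M(h^\Gamma))\le4$ except with probability $n^{-4k}$ over $\Gamma$.

*Monomials containing $Y$.* Apply this to $h=g^Z$ for all nodes $g$ and all $Z$ with $|Z|\le k$. There are at most $2n^{3k}$ such pairs. So, with probability at least $1-1/n$, all of them satisfy $w(\mathcal M(g^{\Gamma\cup Z}))\le4$.

We may assume $|Y|\le k$, since otherwise the family in (S) is empty. For $M\supseteq Y$, formula (2) gives
$$c_{g^\Gamma}(M)=\sum_{Z\subseteq Y}(-1)^{|Y\setminus Z|}\,c_{g^{\Gamma\cup Z}}(M\setminus Y).$$
Hence, if $M$ is a monomial of $g^\Gamma$, then $M\setminus Y$ is a monomial of $g^{\Gamma\cup Z}$ for some $Z\subseteq Y$. The left side of (S) is therefore at most $2^k\cdot4\,w(Y)\le K\,w(Y)$. ∎

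## 4. Long paths need large formulas

Fix $\Gamma$ and write $\mathcal M_g=\mathcal M(g^\Gamma)$. For an integer $i$, let $\mathcal M_g^i$ consist of the members of $\mathcal M_g$ that contain a path with more than $6^i$ edges.

**Lemma 4.** Suppose that $\theta\le1/n$ and that (S) holds for all $g$ and $Y$. Put $\gamma=K^6/\sqrt n$. Then, for every node $g$ and every $i\ge0$,
$$w(\mathcal M_g^i)\le K\gamma^i|g|.$$

*Proof.* All edge sets in this proof have at most $k$ edges; larger sets are discarded whenever we form a family. We use two operations on a family $\mathcal Y$.

* **Completing.** By (S), the members of $\mathcal M_g$ that contain a member of $\mathcal Y$ have total weight at most $K\,w(\mathcal Y)$.
* **Bridging.** A *bridge* for $Y$ is a nonempty path, edge-disjoint from $Y$, whose two ends are vertices of $Y$. There are at most $(2k)^2n^{a-1}$ bridges with $a$ edges, and $\sum_{a=1}^k(2k)^2n^{a-1}\theta^a\le4k^3/n$. So the sets obtained by adding one bridge to a member of $\mathcal Y$ have total weight at most $(K/n)\,w(\mathcal Y)$.

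Taking $Y=\emptyset$ in (S) gives $w(\mathcal M_g)\le K$. This proves the lemma if $\gamma\ge1$. If $\gamma<1$, it proves the claimed bound for all integers $i\le0$, and we proceed by induction on $i$.

Let $i\ge1$ and fix $g$. The induction hypothesis and (1) give
$$\sum_{v\preceq g}w(\mathcal M_v^{m})\le K^2\gamma^{m}|g|\qquad\text{for all }m<i.\tag{4}$$

For each $M\in\mathcal M_g^i$, choose a path $I\subseteq M$ with more than $6^i$ edges. Using the union property from the top down, choose $M_v\in\mathcal M_v$ for all $v\preceq g$, so that $M_g=M$ and the set at each internal node is the union of the sets at its children.

Call $v$ *heavy* if $|M_v\cap I|>6^{i-1}$, and *light* otherwise. The node $g$ is heavy. Leaves are light, because their monomials have at most one edge. We split $\mathcal M_g^i$ into two classes and bound the weight of each by $\gamma^i|g|$.

**Class A: $M_v\cap I$ is disconnected for some heavy $v$.**

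Suppose it consists of $j\ge2$ subpaths. The longest has more than $6^{i-1}/j\ge6^{i-j}$ edges, so $M_v\in\mathcal M_v^{i-j}$. The $j-1$ stretches of $I$ between these subpaths are bridges. Thus $M$ arises from a member of some $\mathcal M_v^{i-j}$ by bridging $j-1$ times and then completing. By (4), class A has weight at most
$$K\sum_{j\ge2}\Big(\frac Kn\Big)^{j-1}K^2\gamma^{i-j}|g|
=K^3\gamma^{i-1}|g|\sum_{j\ge2}\Big(\frac1{K^5\sqrt n}\Big)^{j-1}
\le\gamma^i|g|.$$

**Class B: $M_v\cap I$ is a single path for every heavy $v$.**

In this class, $M_v\in\mathcal M_v^{i-1}$ for every heavy $v$.

Define a *piece* to be a set $A\cup B$, where $A\in\mathcal M_v^{i-1}$ for some $v\preceq g$, and $B\in\mathcal M_b$ for some child $b$ of $v$ or of an ancestor of $v$. Let $\mathcal P$ be the family of pieces; it does not depend on $M$. Given $v$ and $A$, there are at most $2D$ choices of $b$ and at most $2^k$ choices of $A\cap B$. For each choice, (3) and (S) show that the sets $A\cup B$ have total weight at most $K\,w(A)$. Hence, by (4),
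$$w(\mathcal P)\le2^{k+1}DK\cdot K^2\gamma^{i-1}|g|\le K^4\gamma^{i-1}|g|.\tag{5}$$

*Every edge $e\in I$ lies in a piece $P\subseteq M$ with $|P\cap I|\le3\cdot6^{i-1}$.* To see this, descend from $g$ through nodes whose sets contain $e$, until first reaching a light node $b$. From the heavy parent of $b$, descend through heavy nodes until reaching a heavy node $v$ with two light children. Then $P=M_v\cup M_b$ is as required.

Choose such pieces $P$ and $P'$ for the first and last edges of $I$. Together they contain at most $6^i<|I|$ edges of $I$. They therefore leave a gap in $I$, and so **$M$ contains a bridge for $P\cup P'$.**

For an edge set $Z$, let $\mathcal B_Z$ consist of the $M$ in class B whose chosen pieces satisfy $P\cap P'=Z$. Let $\mathcal P_Z=\{P\in\mathcal P:P\supseteq Z\}$. We have two bounds:
$$w(\mathcal B_Z)\le K\,w(Z),\qquad\qquad
w(\mathcal B_Z)\le K\cdot\frac Kn\cdot\frac{w(\mathcal P_Z)^2}{w(Z)}.$$
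The first comes from completing $Z$. The second comes from forming $P\cup P'$, using (3), and then bridging once and completing. Their geometric mean is
$$w(\mathcal B_Z)\le K^{3/2}\,w(\mathcal P_Z)/\sqrt n.$$

Now sum over $Z$. Each piece belongs to at most $2^k\le K^{1/2}$ of the families $\mathcal P_Z$. By (5), class B has weight at most
$$K^2\,w(\mathcal P)/\sqrt n\le\gamma^i|g|.$$

The two classes together have weight at most $2\gamma^i|g|\le K\gamma^i|g|$. ∎

## 5. Proof of the lower bounds

Let $\pi$ be an $s$–$t$ path with $k$ edges. A *detour* for $\pi$ is a path in $\Gamma$, with at most $k$ edges, joining two distinct vertices of $\pi$.

**Proof of Theorem 1.** Let $F$ compute $\mathrm{STCONN}(k)$. We may assume $L\le n^k$. Take $p=1/n$ and $\theta=p/(10r)^{d+1}$, and let $\Gamma$ be $p$-random.

Suppose $\pi$ has no detour, and let $S\subseteq\pi$. Take any $s$–$t$ path of at most $k$ edges in $\Gamma\cup S$, and cut it at the vertices of $\pi$. Each segment is either an edge of $S$ or a detour. So the path lies in $S$, which forces $S=\pi$. Thus $F^\Gamma(S)=1$ exactly when $S=\pi$, and by (2), $\pi$ is a monomial of $F^\Gamma$.

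A fixed $\pi$ has a detour with probability at most
$$(k+1)^2\sum_{a=1}^kn^{a-1}p^a=\frac{k(k+1)^2}{n}=o(1).$$
There are $(n-2)\cdots(n-k)\ge n^{k-1}/2$ choices of $\pi$. By Markov's inequality and Lemma 3, some $\Gamma$ satisfies (S) and makes at least $n^{k-1}/4$ of these paths monomials of $F^\Gamma$.

Let $i=\lceil\log_6k\rceil-1$, so that $k>6^i$. Lemma 4 at the root gives $\frac14n^{k-1}\theta^k\le K\gamma^iL$, that is,
$$L\ge\frac{n^{i/2-1}}{4K^{6i+1}(10r)^{(d+1)k}}.$$
Here $i\ge\log_6k-1$. Since $k\le\log n$, we have $r=O(\log^2n)$ and $K^{6i+1}=2^{O(k\log k)}(dr)^{O(\log k)}$. The denominator is therefore $(\log n)^{O(dk)}$. ∎

**Proof of Corollary 2.**

1. At this depth, $(\log n)^{Cdk}=n^{O(1)}$, which gives the first bound. Also $L\ge n$, because the function depends on all edges leaving $s$ or entering $t$. The two bounds together give $L\ge n^{\Omega(\log k)}$.

2. Let $k'=\min\{k,\lfloor(\log n)^{\varepsilon/2}\rfloor\}$, so that $\log k'=\Omega(\log k)$. Fix a path of $k-k'$ edges starting at $s$ and avoiding $t$, and delete all other edges at its first $k-k'$ vertices. This restricts the problem to $\mathrm{STCONN}(k')$ on at least $n/2$ vertices, where part 1 applies.

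3. A polynomial-size circuit of depth $d\le\log k$ unfolds into a depth-$d$ formula of size $n^{O(d)}$. Part 2 then gives $d=\Omega(\log k)$. ∎

The same bounds hold for the layered problem of [R13], with $k+1$ layers of $n$ vertices. To reduce to it, copy the input graph between consecutive layers, and join each vertex to its own copy in the next layer.

## 6. Supplement: the average case

**Theorem 5.** There is an absolute constant $c>0$ with the following property. Let $2\le k\le\log\log n$, and choose $p$ so that a $p$-random graph $\Gamma$ satisfies $\mathrm{STCONN}(k)$ with probability $1/2$. Then every formula $F$ of depth $d\le c\log n/(k\log\log n)$ and size $L\le n^{\frac12\log_6k-2}$ agrees with $\mathrm{STCONN}(k)$ on $\Gamma$ with probability $1/2+o(1)$.

*Proof.* Let $N=(1-o(1))n^{k-1}$ be the number of possible $s$–$t$ paths with exactly $k$ edges. Let $X(\Gamma)$ count those present in $\Gamma$, and put $\lambda=\mathbb EX=Np^k$. For now, let $p$ be any value with $\lambda\in[1/2,1]$, so that $np=\Theta(n^{1/k})$. Let $\pi$ be a uniformly random one of the $N$ paths, independent of $\Gamma$.

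*Step 1: $F(\Gamma\cup\pi)=F(\Gamma)$ with probability $1-o(1)$.* For small $c$, we have $(10r)^{d+1}\le n^{1/(3k)}$. So Lemma 3 applies both with $\theta=n^{-1+1/(2k)}$ and with $\theta=1/n$. Fix a $\Gamma$ for which both conclusions hold. Note that $K=(\log n)^{O(1)}$.

If $F(\Gamma\cup\pi)\ne F(\Gamma)$, then some nonempty $M\subseteq\pi$ is a monomial of $F^\Gamma$. A proper subset $M$ of an $s$–$t$ path has at least $|M|$ vertices other than $s$ and $t$. Hence $\Pr_\pi[M\subsetneq\pi]\le(k/n)^{|M|}$. By (S) with the first value of $\theta$, proper subsets contribute probability at most $Kkn^{-1/(2k)}=o(1)$.

By Lemma 4 with $\theta=1/n$ and $i=\lceil\log_6k\rceil-1$, the path $\pi$ itself is a monomial with probability at most
$$n^kK\gamma^iL/N=O(K^{6i+1}n^{-1/2})=o(1).$$

*Step 2: $X(\Gamma\cup\pi)=X(\Gamma)+1$ with probability $1-o(1)$.* A detour with fewer than $k$ edges exists with probability at most
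$$(k+1)^2\sum_{a<k}n^{a-1}p^a=O(k^3n^{-1/k})=o(1).$$
Suppose there is none. Then $\pi\not\subseteq\Gamma$. Cutting at the vertices of $\pi$, as in Section 5, shows that $\pi$ is the only $k$-edge $s$–$t$ path in $\Gamma\cup\pi$ that uses an edge of $\pi$. This proves the claim. The same estimate shows that $\Gamma$ has an $s$–$t$ path with fewer than $k$ edges with probability $o(1)$.

*Step 3: size biasing.* Every graph $H$ satisfies
$$\Pr[\Gamma\cup\pi=H]=\Pr[\Gamma=H]\,X(H)/\lambda.$$
Fix $b\in\{0,1\}$ and put $a_j=\Pr[F(\Gamma)=b,\ X(\Gamma)=j]$. Steps 1 and 2 give $(j+1)a_{j+1}/\lambda=a_j+o(1)$. So $a_j=a_0\lambda^j/j!+o(1)$ for each fixed $j$. Since $\Pr[X>J]\le1/J$ for every $J\ge1$, summing over $j$ yields
$$\Pr[F=b,\ X=0]=e^{-\lambda}\Pr[F=b]+o(1).\tag{6}$$

Summing (6) over $b$ gives $\Pr[X=0]=e^{-\lambda}+o(1)$. Since $e^{-1}<1/2<e^{-1/2}$, monotonicity in $p$ shows that the value of $p$ in the theorem does have $\lambda\in[1/2,1]$, and that it satisfies $e^{-\lambda}=1/2+o(1)$. By (6), the agreement probability is
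$$\Pr[F=0,\ X=0]+\Pr[F=1,\ X>0]+o(1)=\tfrac12+o(1).\qquad∎$$
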